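# A short proof of semantic security against an infinite-dimensional quantum eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey, Bjelaković, Nötzel and Stańczak proved a wiretap coding theorem with arbitrary input alphabet, a cost constraint and infinite-dimensional quantum outputs, in which error and leakage decay exponentially. We give a self-contained proof from two short lemmas and a greedy construction. A single truncation of eigenvectors gives both reliability, by Gram–Schmidt, and secrecy, by the variance of a sample mean. The proof needs fewer hypotheses than the original and bounds the maximal error.

## 1. The theorem

Logarithms are natural. Fix a probability law $P$ on a measurable space $\mathcal X$, and let $X\sim P$. A *channel* $x\mapsto\rho_x$, with average output $\sigma=\mathbb E\rho_X$ and information $I$, is of one of two kinds.

* **Quantum.** Each $\rho_x$ is a density operator on a separable Hilbert space, and $x\mapsto\rho_x$ is measurable for the trace norm $\|\cdot\|_1$. The entropy $H(\sigma)$ is finite, and $I=H(\sigma)-\mathbb EH(\rho_X)$.
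* **Classical.** The map $x\mapsto\rho_x$ is a stochastic kernel. The joint law of $X$ and the output $Y$ has a density $f$ with respect to $P\times\sigma$, and $I=\mathbb E\log f(X,Y)$.

The receiver Bob has a channel $\rho^B$ of either kind, and the eavesdropper Eve has a quantum channel $\rho^E$. Both are used $n$ times without memory. A code consists of a randomized encoder from messages to $\mathcal X^n$ and a decoder for Bob. The decoder is a function in the classical case and a measurement in the quantum case.

**Theorem 1.** *Suppose that $\operatorname{tr}\sigma_E^\alpha<\infty$ for some $\alpha<1$. Let $c\ge0$ be measurable with $\mathbb Ec(X)<C$, and let $R<I_B-I_E$. Then there is $\gamma>0$ such that, for all large $n$, some code with at least $e^{nR}$ messages has the following properties.*

1. *Every output of the encoder satisfies $c(x_1)+\dots+c(x_n)\le nC$.*
2. *Every message is decoded with error probability at most $e^{-\gamma n}$.*
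3. *Eve's states for any two messages differ by at most $e^{-\gamma n}$ in trace norm.*

This contains the main result of [1], namely its Theorem 1 (classical Bob) and Theorem 2 (quantum Bob). Property 3 is called distinguishing security there.

Those theorems assume $\operatorname{tr}\sigma^\alpha<\infty$ for each quantum channel. This gives $H(\sigma)<\infty$, since $-\mu\log\mu\le\mu^\alpha/(1-\alpha)$. They also assume $\mathbb E\operatorname{tr}\rho_X^\alpha<\infty$, and exponential moments for the cost and for the classical information density. We need none of these three assumptions. They bound the average error, whereas property 2 bounds the maximal error.

### Previous proofs

In finite dimensions the rate $I_B-I_E$ is due to Devetak [2] and to Cai, Winter and Yeung [3], and Hayashi [4] obtained exponents. The standard proof combines a *packing* bound for Bob with a *covering* bound for Eve.

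The proof in [1] uses two families of typical projectors. It obtains packing from the Hayashi–Nagaoka inequality [5], and covering from symmetrization and an operator Jensen inequality. Concentration inequalities then handle the individual messages and the cost.

The simplest alternatives I know are the following.

* **Packing.** Cheng [6] reduces packing to binary hypothesis testing, in any dimension, through a trace inequality for the pretty-good measurement. A separate testing bound then gives exponential decay.
* **Covering.** Cheng and Gao [7] use complex interpolation of operator-valued $L_p$ spaces. In finite dimensions one can also use pinching [9], or typical projectors and a Hilbert–Schmidt estimate, as in [10, Appendix A]. Wilde [11] gives a dimension-free bound by extracting a binary test from Eve's optimal measurement. A converse bound for testing is then needed to evaluate it.
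* **Wiretap coding.** Cheng and Gao [8] and Wilde [11] assemble such bounds into wiretap codes, the latter on separable spaces. Their guarantees are averaged over messages, so reaching Theorem 1 also requires expurgation and a treatment of the cost.

### What is new

The contribution is the proof in Sections 2–5. It quotes no result from information theory. It needs no operator inequality for the decoder, no operator convexity, interpolation or pinching, and no expurgation or concentration over codebooks.

* **Covering (Lemma 3)** is the main new step. After truncation, the $j$-th column of $\rho_X$, taken from the diagonal down, has root-mean-square length at most a fixed multiple of the $j$-th eigenvalue of $\sigma$. Summing over columns proves the lemma. To my knowledge this argument is new.
* **Packing (Lemma 2)** uses the same truncation. For a single codeword it is Li's hypothesis test [13]. We observe that his argument applies unchanged to the span of many such tests, so no separate decoding inequality is needed.
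* **The code (Proposition 4)** is built one message at a time. One averaging step gives reliability, secrecy and the cost constraint for that message, for both kinds of receiver.

Several other ideas are borrowed. The quantum information density is that of Nussbaum and Szkoła [12]. Greedy coding is due to Feinstein [14], with quantum versions in [15, 16]. Decoding by successive orthogonalization appears in [17]. Truncation followed by a variance bound is the classical covering argument, as in [18]. I do not claim optimal exponents; for the covering exponent see [7, 19].

## 2. The information density

We attach a real random variable $Z$ to each channel.

For a classical channel, put $Z=\log f(X,Y)$. After deleting a null set of inputs, $\int f(x,y)\,\sigma(dy)=1$ for every $x$.

For a quantum channel, $\rho_X$ almost surely vanishes on $\ker\sigma$. Delete the exceptional inputs and restrict to $(\ker\sigma)^\perp$. Write
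$$
\sigma=\sum_j\mu_j|\varphi_j\rangle\langle\varphi_j|,\qquad 
\rho_x=\sum_i\lambda_i|u_i\rangle\langle u_i| .
$$
Here $(\varphi_j)$ is an orthonormal basis, **ordered so that $\mu_1\ge\mu_2\ge\dots>0$**. The eigenvalues $\lambda_i>0$ and the orthonormal vectors $u_i$ depend on $x$. Given $X=x$, draw $(i,j)$ with probability $\lambda_i|\langle\varphi_j,u_i\rangle|^2$, and put
$$Z=\log(\lambda_i/\mu_j).$$

No measurable choice of the $u_i$ is needed. For a bounded Borel function $h$ on $[0,1]$, the matrix entries of $h(\rho_x)$ are measurable in $x$, because this holds for polynomials and is preserved by bounded pointwise limits. Given $x$, the probability of drawing $j$ and an eigenvalue in a Borel set $F$ is $\langle\varphi_j,\rho_x1_F(\rho_x)\varphi_j\rangle$. This is measurable and does not depend on the choice of the $u_i$.

We use three properties.

**(Z1)** *$\mathbb Ee^{-Z}\le1$ and $\mathbb EZ=I\ge0$.*

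Classically, $\mathbb Ee^{-Z}=(P\times\sigma)(f>0)\le1$, and $\mathbb EZ=I$ by definition. In the quantum case, $\mathbb Ee^{-Z}=\mathbb E\sum_{i,j}\mu_j|\langle\varphi_j,u_i\rangle|^2\le\sum_j\mu_j=1$. The index $j$ has law $(\mu_j)$, and given $X$ the index $i$ has law $(\lambda_i)$. Hence $\mathbb EZ=H(\sigma)-\mathbb EH(\rho_X)$. In both cases $Z\ge1-e^{-Z}$ gives $I\ge0$.

**(Z2)** *For a quantum channel and $\alpha<1$, $\ \mathbb Ee^{(1-\alpha)Z}\le\operatorname{tr}\sigma^\alpha$.*

Indeed $e^Z\le1/\mu_j$, and $j$ has law $(\mu_j)$.

**(Z3)** *The variable $Z^{(n)}$ for $n$ channel uses with input law $P^n$ is distributed as a sum of $n$ independent copies of $Z$.*

To see this, use the product density or the product eigenvectors.

## 3. Two lemmas from one truncation

Fix a real threshold $t$ and put $p(x)=\Pr(Z>t\mid X=x)$.

For a quantum channel, let $K(r)$ be the closed span of the $\varphi_j$ with $\mu_j<r$. Let $v_i$ be the orthogonal projection of $u_i$ onto $K(e^{-t}\lambda_i)$. This keeps exactly the coordinates on which $Z>t$, so
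$$
v_i=\sum_{j:\ \lambda_i>e^t\mu_j}\langle\varphi_j,u_i\rangle\,\varphi_j,
\qquad
\sum_i\lambda_i\|v_i\|^2=p(x).\tag{1}
$$

A *region* is a measurable set of outputs in the classical case, and a closed subspace in the quantum case. For a subspace $V$ with projection $\Pi_V$, write $\rho(V)=\operatorname{tr}\rho\Pi_V$. The *join* $V\vee V'$ is the union or the closed span. If $V\subseteq V'$, then $V'\ominus V$ is the set difference or the orthogonal complement of $V$ in $V'$. In both cases
$$\rho(V'\ominus V)=\rho(V')-\rho(V).$$

**Lemma 2 (packing).** *For a channel of either kind there are regions $V_x$ such that, for all inputs $x,x_1,\dots,x_N$,*
$$
\rho_x(V_x)\ge p(x),\qquad \sigma(V_{x_1}\vee\dots\vee V_{x_N})\le Ne^{-t}.
$$

*Proof.* Classically, take $V_x=\{y:f(x,y)>e^t\}$, and use Markov's inequality and the union bound.

In the quantum case, let $V_x$ be the closed span of the $v_i$. Since $v_i\in V_x$,
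$$\|\Pi_{V_x}u_i\|^2\ge1-\|u_i-v_i\|^2=\|v_i\|^2 .$$
Multiplying by $\lambda_i$ and summing gives the first claim, by (1).

The join is the closed span of countably many vectors $w_q\in K(r_q)$ with $\sum_qr_q=Ne^{-t}$. Take finitely many of them, sort them by increasing $r_q$, and apply Gram–Schmidt, skipping dependent vectors. The spaces $K(r)$ increase with $r$, so the unit vector $\xi_q$ produced from $w_q$ still lies in $K(r_q)$. Hence $\langle\xi_q,\sigma\xi_q\rangle\le r_q$, and the span $V$ of the chosen vectors satisfies $\sigma(V)\le Ne^{-t}$. As the finite set grows, $\Pi_V$ increases strongly to the projection onto the join, and the bound passes to the limit. ∎

**Lemma 3 (covering).** *Consider a quantum channel. Let $0<\kappa\le1$, and let $X_1,\dots,X_M$ be independent with a common law $Q\le P/\kappa$. There is a nonrandom trace-class operator $\omega$ such that*
$$
\mathbb E\Big\|\frac1M\sum_{m}\rho_{X_m}-\omega\Big\|_1\le\frac1\kappa\Big(\Pr(Z>t)+2\sqrt{e^t/M}\Big).
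$$
*Here $\sigma$ and $Z$ are still defined from $P$.*

*Proof.* Write $\rho_x=\tau_x+A_x$, where $\tau_x=\sum_i\lambda_i|v_i\rangle\langle v_i|$. By (1), $\|\tau_x\|_1=p(x)$, so
$$\mathbb E\|\tau_{X_m}\|_1\le\Pr(Z>t)/\kappa.\tag{2}$$

Let $k\ge j$, so that $\mu_k\le\mu_j$. If $\lambda_i>e^t\mu_j$, then $v_i$ agrees with $u_i$ in both coordinates $j$ and $k$. Otherwise coordinate $j$ of $v_i$ is zero. Therefore
$$
\langle\varphi_k,A_x\varphi_j\rangle=\langle\varphi_k,y_j(x)\rangle\quad(k\ge j),
\qquad 
y_j(x)=\sum_{i:\ \lambda_i\le e^t\mu_j}\lambda_i\langle u_i,\varphi_j\rangle\,u_i .\tag{3}
$$
Since the $u_i$ are orthonormal,
$$
\|y_j(x)\|^2=\sum_{i:\ \lambda_i\le e^t\mu_j}\lambda_i^2|\langle u_i,\varphi_j\rangle|^2\le e^t\mu_j\langle\varphi_j,\rho_x\varphi_j\rangle .
$$
Averaging over $Q\le P/\kappa$ gives
$$\mathbb E\|y_j(X_m)\|^2\le e^t\mu_j^2/\kappa.\tag{4}$$

We have $y_j(x)=\rho_x1_{[0,e^t\mu_j]}(\rho_x)\varphi_j$, so (3) shows that the self-adjoint operator $A_x$ has measurable entries. It is the trace-norm limit of its finite corners, hence measurable, and $\|A_x\|_1\le2$. We may therefore put
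$$
\omega=\mathbb EA_{X_1},\qquad \Delta=\frac1M\sum_mA_{X_m}-\omega,\qquad 
d_j=\Big(\sum_{k\ge j}|\langle\varphi_k,\Delta\varphi_j\rangle|^2\Big)^{1/2}.
$$
Each entry of $\Delta$ is a centred mean of $M$ independent copies of an entry of $A_{X_1}$. So (3) and (4) give
$$\mathbb Ed_j^2\le\frac{e^t\mu_j^2}{\kappa M}.$$

Cut the self-adjoint matrix $\Delta$ into pieces: for each $j$, column $j$ from the diagonal down, and row $j$ strictly to the right of the diagonal. Each of these two pieces has rank at most one, so its trace norm is its Euclidean length, which is at most $d_j$. Thus $\|\Delta\|_1\le2\sum_jd_j$. (When the right side is finite, the pieces sum in trace norm to an operator with the same entries as $\Delta$.) Since $\sum_j\mu_j=1$,
$$
\mathbb E\|\Delta\|_1\le2\sum_j\big(\mathbb Ed_j^2\big)^{1/2}\le2\sqrt{\frac{e^t}{\kappa M}} .
$$
Add (2) and use $\kappa^{-1/2}\le\kappa^{-1}$. ∎

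## 4. The code

**Proposition 4.** *Let $G\subseteq\mathcal X$ be measurable with $\kappa=P(G)>0$. For positive integers $L,M$ and real numbers $a,b$, put*
$$
\varepsilon=\Pr(Z_B\le b)+LMe^{-b},\qquad \delta=\Pr(Z_E>a)+2\sqrt{e^a/M}.
$$
*There is a code for one channel use with $L$ messages and all codewords in $G$, such that every message has error probability at most $2\varepsilon/\kappa$, and Eve's states for any two messages differ by at most $4\delta/\kappa$ in trace norm.*

*Proof.* Let $Q=P(\,\cdot\mid G)$, so $Q\le P/\kappa$. Take $p$ and $V_x$ from Lemma 2 for Bob, with $t=b$. Take $\omega$ from Lemma 3 for Eve, with $t=a$.

Each message receives a list of $M$ codewords, and the encoder sends a uniformly chosen entry of that list. We choose the lists in order. Let $S_\ell$ be the join of the $V_x$ over all codewords in the first $\ell$ lists, with $S_0$ the empty set or the zero subspace. Bob outputs $\ell$ on $S_\ell\ominus S_{\ell-1}$. These regions are disjoint or orthogonal. The rest of the output space is assigned to message 1.

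Suppose the first $\ell-1$ lists are fixed, and put
$$g(x)=1-p(x)+\rho^B_x(S_{\ell-1})\ge0 .$$
If $x$ is placed in list $\ell$, then $V_x\subseteq S_\ell$. Whatever later lists are chosen, $x$ is then decoded correctly with probability at least
$$\rho^B_x(S_\ell)-\rho^B_x(S_{\ell-1})\ge1-g(x).$$
By Lemma 2,
$$\int g\,dP=\Pr(Z_B\le b)+\sigma_B(S_{\ell-1})\le\varepsilon .$$

Draw $X_1,\dots,X_M$ independently from $Q$. The last bound and Lemma 3 give
$$
\mathbb E\left[\frac1\varepsilon\cdot\frac1M\sum_mg(X_m)+\frac1\delta\,\Big\|\frac1M\sum_m\rho^E_{X_m}-\omega\Big\|_1\right]\le\frac2\kappa .
$$
Take as list $\ell$ a point of $G^M$ at which the bracket is at most $2/\kappa$. Both terms are nonnegative. So message $\ell$ has error probability at most $2\varepsilon/\kappa$, and Eve's state for it is within $2\delta/\kappa$ of $\omega$.

The operator $\omega$ is the same for every message, so the triangle inequality finishes the proof. ∎

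## 5. Proof of Theorem 1

We first recall the scalar Chernoff bound. Suppose $-\infty\le\mathbb ET<0$ and $\mathbb Ee^{s_0T}<\infty$ for some $s_0>0$. As $s\downarrow0$, the quotient $(e^{sT}-1)/s$ decreases to $T$. By monotone convergence, $\theta=\mathbb Ee^{sT}<1$ for some $s>0$. For independent copies of $T$, Markov's inequality then gives
$$\Pr(T_1+\dots+T_n\ge0)\le\theta^n.\tag{5}$$

Let $G\subseteq\mathcal X^n$ be the set of words of cost at most $nC$. By Markov's inequality,
$$\kappa=P^n(G)\ge\kappa_0:=1-\mathbb Ec(X)/C>0 .$$

If $R\le0$, one message with one codeword in $G$ suffices. So assume $R>0$, and choose $\eta>0$ with $R+I_E+3\eta<I_B$. Apply Proposition 4 to the $n$-fold channels and the law $P^n$, with
$$
L=\lceil e^{nR}\rceil,\qquad M=\lceil e^{n(I_E+2\eta)}\rceil,\qquad a=n(I_E+\eta),\qquad b=n(R+I_E+3\eta).
$$
Then $LMe^{-b}\le4e^{-n\eta}$ and $\sqrt{e^a/M}\le e^{-n\eta/2}$.

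By (Z1), the bound (5) applies to $T=R+I_E+3\eta-Z_B$, with $s_0=1$. By (Z1) and (Z2), it applies to $T=Z_E-I_E-\eta$, with $s_0=1-\alpha$. By (Z3), there is therefore $\theta<1$ such that, for all $n$,
$$\Pr(Z_B^{(n)}\le b)\le\theta^n,\qquad \Pr(Z_E^{(n)}>a)\le\theta^n .$$

All codewords lie in $G$. The maximal error and the largest trace-norm distance between Eve's states are at most
$$
\frac2{\kappa_0}\big(\theta^n+4e^{-n\eta}\big)\qquad\text{and}\qquad\frac4{\kappa_0}\big(\theta^n+2e^{-n\eta/2}\big),
$$
respectively. Any $0<\gamma<\min\{-\log\theta,\ \eta/2\}$ proves the theorem. ∎

## 6. Finite block lengths

This section is not needed for Theorem 1. Proposition 4 is explicit at every block length, and we compare it with the finite-length variants, Theorems 1′ and 2′ of [1], under their hypotheses.

For $n$ uses of a quantum channel and a tolerance $\zeta>0$, the quantities $\mathcal R_1,\dots,\mathcal R_4$ of [1] are the Chernoff bounds for the following events, in this order:
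$$
\begin{aligned}
-\log\lambda_i&\le n(\mathbb EH(\rho_X)-\zeta), &\qquad -\log\lambda_i&\ge n(\mathbb EH(\rho_X)+\zeta),\\
-\log\mu_j&\le n(H(\sigma)-\zeta), &\qquad -\log\mu_j&\ge n(H(\sigma)+\zeta).
\end{aligned}
$$
For $M\ge e^{n\tilde R}$ and $LM\le e^{n\hat R}$, that paper uses the following quantities, for Bob and for Eve respectively:
$$
\begin{aligned}
\mathcal W_{\rm coding}&=\inf_\zeta\big[2\mathcal R_1+2\mathcal R_2+4\mathcal R_3+4\mathcal R_4+4e^{-n(I_B-\hat R-2\zeta)}\big],\\
\mathcal W_{\rm res}&=\inf_\zeta\big[2\mathcal R_1+2\mathcal R_2+2\mathcal R_3+2\mathcal R_4+6e^{-n(\tilde R-I_E-4\zeta)/2}\big].
\end{aligned}
$$

In Proposition 4 take $b=n(I_B-2\zeta)$ and $a=n(I_E+2\zeta)$, choosing $\zeta$ separately for each channel. Since $Z^{(n)}=\log\lambda_i-\log\mu_j$, the union bound gives
$$
2\varepsilon\le2\mathcal R_2+2\mathcal R_3+2e^{-n(I_B-\hat R-2\zeta)},\qquad
4\delta\le4\mathcal R_1+4\mathcal R_4+8e^{-n(\tilde R-I_E-2\zeta)/2}.
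$$
Also $1-\kappa\le e^{-n\beta_1}$, where $\beta_1$ is the Chernoff exponent of the cost.

An error probability is at most 1, and a trace-norm distance between states is at most 2. So the bounds $2\varepsilon/\kappa$ and $4\delta/\kappa$ imply the bounds $2\varepsilon+(1-\kappa)$ and $4\delta+2(1-\kappa)$. Up to an arbitrarily small additive term from the infima, we obtain
$$
\text{maximal error}\le\mathcal W_{\rm coding}+e^{-n\beta_1},\qquad 
\text{security level}\le2\mathcal W_{\rm res}+2e^{-n\beta_1}.\tag{6}
$$

The hypothesis of Theorem 2′ forces $\mathcal W_{\rm coding}<e^{-n\beta_2}$. Its conclusion is average error $e^{-n\beta_2}+2e^{-n\beta_3}$ and security level $2\mathcal W_{\rm res}+4e^{-n\beta_4}+2e^{-n\beta_5}$, where $\beta_3,\beta_4<\beta_1$. Both strictly exceed the bounds in (6), so Theorem 2′ follows. (Its printed statement interchanges the ranges of $\beta_2$ and $\beta_3$. I use the ranges required by its proof, from [1, Corollary 4].)

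For a classical receiver, the security bound in (6) is unchanged and improves that of Theorem 1′. The maximal error is at most $2\varepsilon+e^{-n\beta_1}$, which is twice Feinstein's bound plus the cost term. I do not claim the error formula printed in Theorem 1′: it is written with the upper tail of the information density, whereas decoding errors come from the lower tail.
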